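\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\gravc}{K_0(\operatorname{Var}_\CC)}
\newcommand{\olPic}{\overline{\operatorname{Pic}}{}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\disc}{disc}

\title[A short proof of Meinsma's counterexamples]{A short proof of Meinsma's counterexamples to the Kuznetsov--Shinder conjecture}
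\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Meinsma showed that two $D$-equivalent moduli spaces of sheaves on a K3 surface of Picard rank 1 are not $L$-equivalent. We give a short proof, which comes down to the parity of one intersection number on the surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\gravc$ be the Grothendieck ring of complex varieties. It has a generator $[X]$ for each variety $X$ up to isomorphism, and its operations are governed by the rules
\[
[X]=[Z]+[X\setminus Z]\quad (Z\subset X\text{ closed}),\qquad [X]\cdot[Y]=[X\times Y].
\]
Borisov \cite{Bor18} discovered that multiplication by $\LL\coloneqq[\mathbb{A}^1]$ is not injective. Kuznetsov and Shinder \cite{KS18} proposed to relate this phenomenon to derived categories of coherent sheaves.

\begin{definition}
Two smooth projective varieties $X$ and $Y$ are called
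\begin{enumerate}
\item \textit{$L$-equivalent} if $\LL^r[X]=\LL^r[Y]$ for some $r>0$;
\item \textit{$D$-equivalent} if $\Db(X)\simeq\Db(Y)$ as $\CC$-linear triangulated categories.
\end{enumerate}
\end{definition}

\begin{conjecture}[{\cite[Conjecture 1.6]{KS18}}]\label{conj:KS}
For simply connected smooth projective varieties, $D$-equivalence implies $L$-equivalence.
\end{conjecture}

The implication holds for several families of pairs of K3 surfaces \cite{KS18,HL18,IMOU20} and for their Hilbert schemes \cite{Oka21}. It fails for abelian varieties \cite{Efi18,IMOU20}, which are not simply connected. Conjecture \ref{conj:KS} itself was refuted by Meinsma \cite{Mei25}, with hyperk\"ahler manifolds of every even dimension at least 4. The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Meinsma; see Theorem \ref{thm:main}]\label{thm:intro}
Let $S$ be a complex K3 surface whose Picard group is generated by an ample class $H$, with $H^2=2g-2\geq2$. The moduli spaces $\olPic^0\coloneqq M(0,H,1-g)$ and $\olPic^{g-1}\coloneqq M(0,H,0)$ of stable sheaves on $S$ are $D$-equivalent, and they are not $L$-equivalent.
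\end{theorem}

The $D$-equivalence is an earlier theorem of Addington, Donovan and Meachan \cite{ADM16}. We quote it, as \cite{Mei25} does, and the part we simplify is the failure of $L$-equivalence.

\subsection*{Main ingredients of the proof of Theorem \ref{thm:intro}}
Given an integral Hodge structure $V$ of even weight, pair the Hodge classes of $V$ with those of its dual, and let $\tau(V)$ be the rank of this pairing modulo 2. This number is additive and is unchanged by Tate twists. It follows that $\tau(H^2(X,\Z))$ depends only on the $L$-equivalence class of $X$ (Lemma \ref{lem:invariance}).

Up to a summand $\Z(-1)$, the second cohomology groups of $\olPic^0$ and $\olPic^{g-1}$ are the Hodge structures
\[
V_s\coloneqq\{\ell\in H^2(S,\Z) : s\text{ divides }H\cdot\ell\}
\]
for $s=g-1$ and $s=2g-2$, respectively. In both cases the Hodge classes of $V_s$ are generated by $H$, and those of its dual by $H/s$ (Lemma \ref{lem:computation}). The two generators pair to $H^2/s$. This is $2$ in the first case and $1$ in the second, so $\tau$ tells the two varieties apart.

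The use of integral Hodge structures to obstruct $L$-equivalence is due to Efimov, and the proof of Lemma \ref{lem:invariance} is the argument of \cite[\S3]{Efi18} applied to $\tau$. Reduction modulo a prime is also used in \cite[\S2]{Efi18}; in the Krull--Schmidt category considered there, $\tau$ is the multiplicity of the Tate object. For related work on motives up to Tate summands, see \cite{TS26}. The second cohomology groups of our two varieties were first compared in \cite[Theorem B]{ADM16}, where they are shown not to be Hodge isometric.

The proof in \cite{Mei25} uses the order of the gluing group $H^2(X,\Z)/(\NS(X)\oplus T(X))$, see also \cite[\S4]{Mei26}. It obtains this order for all manifolds of $\mathrm{K3}^{[n]}$-type by comparing discriminants of lattices inside the Markman--Mukai lattice, and then specialises. The obstruction detected by $\tau$ is the same one (Remark \ref{rem:gluing}), but we reach it without transcendental substructures, discriminant groups, the Beauville--Bogomolov--Fujiki form or the Markman--Mukai lattice. Apart from textbook facts and the $D$-equivalence, we rely on two results, both of which also underlie \cite{Mei25}: Bittner's presentation of $\gravc$, and the description of the second cohomology of a moduli space by O'Grady and Yoshioka.

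\subsection*{Open problems}
The spaces $M(0,H,s)$ with $s$ prime to $2g-2$ are fine moduli spaces, and they are all $D$-equivalent by \cite[Proposition 2.1]{ADM16}. For such $s$, the Hodge classes of $V_s$ are generated by $sH$, so the pairing above has the value $2g-2$ independently of $s$. Our argument therefore leaves the following case of Conjecture \ref{conj:KS} untouched.

\begin{question}
If $s$ and $s'$ are prime to $2g-2$, are $M(0,H,s)$ and $M(0,H,s')$ $L$-equivalent?
\end{question}

\section{An additive invariant of Hodge structures}

We follow \cite[Chapter 7]{Voi02} for Hodge theory. All Hodge structures are pure, integral and torsion-free. For a smooth projective variety $X$, we write $H^n(X)$ for $H^n(X,\Z)$ modulo torsion.

\subsection{Hodge classes and Hodge functionals}
Let $V$ be a Hodge structure of weight $2k$. A \textit{Hodge class} is an element of $V\cap V^{k,k}$. A \textit{Hodge functional} is a Hodge class of the dual, that is, a homomorphism $V\to\Z$ whose complexification vanishes on $V^{p,q}$ for all $p\neq q$.

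\begin{definition}\label{def:tau}
Choose $\Z$-bases $(\varphi_i)$ of the Hodge functionals and $(x_j)$ of the Hodge classes of $V$. We define $\tau(V)$ to be the rank over $\FF_2$ of the matrix $(\varphi_i(x_j))$ reduced modulo 2.
\end{definition}

The rank does not depend on the bases. The matrix of a direct sum is block diagonal, and a Tate twist does not change the matrix. Hence
\begin{equation}\label{eq:rules}
\tau(V\oplus W)=\tau(V)+\tau(W),\qquad \tau(V(-1))=\tau(V),\qquad \tau(\Z)=1.
\end{equation}

\subsection{Invariance under \texorpdfstring{$L$}{L}-equivalence}
By Bittner's theorem \cite[Theorem 3.1 and Remark 3.2]{Bit04}, the abelian group $\gravc$ is presented by the classes of smooth connected projective varieties and the relations
\begin{equation}\label{eq:bittner}
[\Bl_ZX]-[E]=[X]-[Z].
\end{equation}
Here $Z\subsetneq X$ is a smooth connected closed subvariety, and $E$ is the exceptional divisor of the blow-up. If $c$ is the codimension of $Z$, then $E$ is the projectivisation of a vector bundle of rank $c$ on $Z$, and the blow-up and projective bundle formulas \cite[\S7.3.3]{Voi02} are isomorphisms of Hodge structures
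\begin{equation}\label{eq:blowup}
\begin{aligned}
H^n(\Bl_ZX)&\simeq H^n(X)\oplus\bigoplus_{i=1}^{c-1}H^{n-2i}(Z)(-i),\\
H^n(E)&\simeq H^n(Z)\oplus\bigoplus_{i=1}^{c-1}H^{n-2i}(Z)(-i).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:invariance}
If two smooth projective varieties $X$ and $Y$ are $L$-equivalent, then $\tau(H^2(X))=\tau(H^2(Y))$.
\end{lemma}

\begin{proof}
For any smooth projective variety $W$, put
\[
P(W)\coloneqq\sum_{k\geq0}\tau(H^{2k}(W))\,t^k\in\Z[t].
\]
The extra summands in the two lines of \eqref{eq:blowup} are the same, so by \eqref{eq:rules} the polynomial $P$ respects the relations \eqref{eq:bittner}. It therefore defines a group homomorphism $P\colon\gravc\to\Z[t]$.

We have $\LL[W]=[W\times\PP^1]-[W]$ and $H^n(W\times\PP^1)\simeq H^n(W)\oplus H^{n-2}(W)(-1)$. Thus $P(\LL\xi)=tP(\xi)$ for $\xi=[W]$, and hence for all $\xi\in\gravc$. Now $\LL^r[X]=\LL^r[Y]$ gives $t^rP(X)=t^rP(Y)$, and we compare the coefficients of $t^{r+1}$.
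\end{proof}

\section{The counterexamples}

Throughout this section, $S$ is a complex K3 surface whose Picard group is generated by an ample class $H$, with $H^2=2g-2\geq2$. We prove the following.

\begin{theorem}\label{thm:main}
The varieties $\olPic^0=M(0,H,1-g)$ and $\olPic^{g-1}=M(0,H,0)$ are smooth, projective and simply connected, of dimension $2g$. They are $D$-equivalent, and they are not $L$-equivalent.
\end{theorem}

Recall that $M(0,H,s)$ parametrises the stable sheaves on $S$ of rank $0$, first Chern class $H$ and Euler characteristic $s$. Every curve in $|H|$ is integral, because $H$ generates the Picard group. A pure sheaf with these invariants is thus a torsion-free sheaf of rank 1 on an integral curve, and is automatically stable. Consequently, tensoring with $\mathcal{O}_S(H)$ gives an isomorphism
\begin{equation}\label{eq:twist}
M(0,H,0)\simeq M(0,H,2g-2).
\end{equation}

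We use the theorem of O'Grady and Yoshioka (\cite{OGr97}, \cite[Theorem 8.1]{Yos01}) for the Mukai vector $v=(0,H,s)$ with $s\neq0$. It states that $M(v)$ is a projective hyperk\"ahler manifold of dimension $2g$, in particular simply connected, and that there is an isomorphism of Hodge structures
\begin{equation}\label{eq:mukai}
H^2(M(v))\simeq v^\perp=\{(r,\ell,m)\in\Z(-1)\oplus H^2(S)\oplus\Z(-1) : H\cdot\ell=rs\}.
\end{equation}

\begin{lemma}\label{lem:computation}
Let $s$ be a positive or negative divisor of $2g-2$. Then
\[
\tau\big(H^2(M(0,H,s))\big)=
\begin{cases}
2&\text{if $(2g-2)/s$ is odd,}\\
1&\text{if $(2g-2)/s$ is even.}
\end{cases}
\]
\end{lemma}

\begin{proof}
In \eqref{eq:mukai}, the coordinate $r$ is determined by $\ell$, and $m$ is arbitrary. Forgetting $r$ is therefore an isomorphism of Hodge structures
\[
v^\perp\simeq V_s\oplus\Z(-1),\qquad V_s=\{\ell\in H^2(S): H\cdot\ell\in s\Z\}.
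\]

By the Lefschetz $(1,1)$-theorem, the Hodge classes of $H^2(S)$ form the group $\Z H$. Since $s$ divides $H^2$, this is also the group of Hodge classes of $V_s$.

As $V_s$ has finite index in $H^2(S)$, every homomorphism $V_s\to\Z$ is of the form $\ell\mapsto D\cdot\ell$ with $D\in H^2(S,\Q)$. It is a Hodge functional exactly when $D$ has type $(1,1)$, that is, when $D\in\Q H$. The class $H$ is primitive and the intersection form of $S$ is unimodular, so $H\cdot H^2(S)=\Z$, and hence $H\cdot V_s=s\Z$. The Hodge functionals of $V_s$ are thus generated by $\ell\mapsto(H\cdot\ell)/s$.

It follows that the matrix of $V_s$ in Definition \ref{def:tau} has the single entry $H^2/s=(2g-2)/s$. The summand $\Z(-1)$ adds $1$ to the rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\olPic^0=M(0,H,1-g)$, and $\olPic^{g-1}\simeq M(0,H,2g-2)$ by \eqref{eq:twist}, so the first assertion follows from the theorem of O'Grady and Yoshioka. The equivalence $\Db(\olPic^0)\simeq\Db(\olPic^{g-1})$ is \cite[Theorem B and Proposition 2.1(a)]{ADM16}, which is proved under exactly our assumptions on $S$.

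For $s=1-g$ we have $(2g-2)/s=-2$, and for $s=2g-2$ we have $(2g-2)/s=1$. Lemma \ref{lem:computation} gives
\[
\tau\big(H^2(\olPic^0)\big)=1,\qquad \tau\big(H^2(\olPic^{g-1})\big)=2.
\]
By Lemma \ref{lem:invariance}, the two varieties are not $L$-equivalent.
\end{proof}

The following two remarks are not needed for the proof.

\begin{remark}
The homomorphism $P$ satisfies $P(f(\LL)\xi)=f(t)P(\xi)$ for all $f\in\Z[t]$, and $\Z[t]$ is a domain. Hence no non-zero integer polynomial in $\LL$ annihilates $[\olPic^0]-[\olPic^{g-1}]$. Compare the last remark of \cite{Efi18}, which concerns monic polynomials.
\end{remark}

\begin{remark}\label{rem:gluing}
Let $X$ be a projective hyperk\"ahler manifold. Its transcendental lattice $T(X)$ is the common kernel of the Hodge functionals on $H^2(X)$. Meinsma's gluing group $G(X)=H^2(X)/(\NS(X)\oplus T(X))$ is therefore the cokernel of the matrix in Definition \ref{def:tau}, and
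\[
\tau(H^2(X))=\rk\NS(X)-\dim_{\FF_2}G(X)/2G(X).
\]

The general formula for $|G(X)|$ in \cite[Theorem 1.4]{Mei25} also has a short proof. In that setting, $H^2(X)=v^\perp$ for a primitive Hodge class $v$ in a unimodular Hodge lattice $\Lambda$. Let $N=T(X)^\perp\subset\Lambda$ be the lattice of Hodge classes, and write $v\cdot N=d\Z$ with $d>0$. Pairing with $v$ maps $\Lambda$ onto $\Z$ with kernel $H^2(X)$, and it maps $N\oplus T(X)$ onto $d\Z$ with kernel $\NS(X)\oplus T(X)$. Hence
\[
d\cdot|G(X)|=[\Lambda:N\oplus T(X)]=\disc T(X),
\]
where the last equality holds because $\Lambda$ is unimodular.
\end{remark}

\end{document}
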